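\documentclass{scrartcl}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\io}{\int_{\Omega}}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\norm}[2][]{\|#2\|_{#1}}
\newcommand{\Lom}[1]{L^{#1}(\Omega)}
\newcommand{\Wom}[2]{W^{#1,#2}(\Omega)}
\newcommand{\Tmax}{T_{\max}}
\newcommand{\init}{^{(0)}}
\newcommand{\ddt}{\frac{d}{dt}}
\newcommand{\dr}{\,\mathrm{d}r}
\newcommand{\ds}{\,\mathrm{d}s}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\title{A short proof of finite-time blow-up in the three-dimensional fully parabolic attraction-repulsion chemotaxis system}
\author{Claude}
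\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lankeit's theorem that, for $\chi\alpha-\xi\gamma>0$, the Neumann problem for
\[
\begin{cases}
 u_t=\Delta u-\chi\nabla\cdot(u\nabla v_1)+\xi\nabla\cdot(u\nabla v_2)\\
 \partial_t v_1=\Delta v_1-\beta v_1+\alpha u\\
 \partial_t v_2=\Delta v_2-\delta v_2+\gamma u
\end{cases}
\]
in a ball of $\R^3$ has a dense set of radial initial data leading to finite-time blow-up. The negative of the energy is bounded by the square root of the dissipation, up to lower-order terms, using only integration by parts and the Cauchy--Schwarz inequality. No pointwise bound for the signals and no splitting of the domain is needed.\\

\textbf{Math Subject Classification (MSC2020):} 35B44, 92C17; 35Q92, 35K55
\end{abstract}

\section{Introduction}
Cells that secrete a chemical and move along its gradient are commonly described by the Keller--Segel system (\cite{KS,BBTW})
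\begin{equation}\label{KS}
\begin{cases}
 u_t=\Delta u-\nabla\cdot(u\nabla v),\\
 v_t=\Delta v-v+u.
\end{cases}
\end{equation}
In balls of dimension $n\ge3$, Winkler \cite{win13} found radial solutions of any prescribed mass that blow up in finite time, meaning that
\[
 \limsup_{t\nearrow T}\norm[\Lom\infty]{u(\cdot,t)}=\infty\qquad\text{for some }T\in(0,\infty).
\]
If the cells produce both an attractant $v_1$ and a repellent $v_2$, one is led to
\begin{equation}\label{sys}
\begin{cases}
 u_t=\Delta u-\chi\nabla\cdot(u\nabla v_1)+\xi\nabla\cdot(u\nabla v_2)&\text{in }\Omega\times(0,T),\\
 \partial_t v_1=\Delta v_1-\beta v_1+\alpha u&\text{in }\Omega\times(0,T),\\
 \partial_t v_2=\Delta v_2-\delta v_2+\gamma u&\text{in }\Omega\times(0,T),\\
 \partial_\nu u=\partial_\nu v_1=\partial_\nu v_2=0&\text{on }\partial\Omega\times(0,T),\\
 (u,v_1,v_2)(\cdot,0)=(u\init,v_1\init,v_2\init)&\text{in }\Omega,
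\end{cases}
\end{equation}
with positive parameters. This model was proposed in \cite{luca} for the aggregation of microglia in Alzheimer's disease.

The sign of $\chi\alpha-\xi\gamma$ indicates which signal prevails. When both signal equations are elliptic, a negative sign yields bounded solutions, while a positive sign permits blow-up in planar domains (\cite{tao_wang} for $\beta=\delta$, and \cite{li_li,yu_guo_zheng} for unequal rates). In the fully parabolic system with $\chi\alpha>\xi\gamma$ and $\beta=\delta$, a linear combination of the signals reduces \eqref{sys} to a system of the form \eqref{KS}, so that blow-up is inherited from \cite{win13}; see \cite{fujie_suzuki,chiyo_yokota}. For arbitrary $\beta$ and $\delta$, the three-dimensional case was settled by Lankeit \cite{lankeit}, and a quasilinear version is treated in \cite{CUY}.

The purpose of this note is to give a simpler proof of Lankeit's result.

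\begin{theorem}\label{thm}
Let $R>0$, $\Omega=B_R\subset\R^3$, and let $\alpha,\beta,\gamma,\delta,\chi,\xi>0$ satisfy $\chi\alpha-\xi\gamma>0$. Suppose that
\begin{equation}\label{init}
 u\init\in C(\Ombar)\text{ and }v_1\init,v_2\init\in\Wom1\infty\text{ are radially symmetric and positive in }\Ombar,
\end{equation}
and put $m_u=\io u\init$. Then for every $p\in(1,\frac65)$ there are triples $(u^{(k)},v_1^{(k)},v_2^{(k)})$, $k\in\N$, with the properties in \eqref{init} and with $\io u^{(k)}=m_u$, such that
\[
 u^{(k)}\to u\init\text{ in }\Lom p,\qquad v_i^{(k)}\to v_i\init\text{ in }\Wom12\text{ and in }\Lom6\quad(i=1,2)
\]
as $k\to\infty$, and such that the solution of \eqref{sys} starting from $(u^{(k)},v_1^{(k)},v_2^{(k)})$ blows up at a finite time $T_k$. Moreover, $T_k\to0$.
\end{theorem}

This contains \cite[Theorem~1.1]{lankeit}, where the exponents $\frac65$ and $6$ are written as $\frac{2n}{n+2}$ and $\frac{2n}{n-2}$ with $n=3$. The positivity of the data, the convergence in $\Wom12$ and the statement on $T_k$ come at no extra cost.

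From now on $\Omega$ and the parameters are fixed as in the theorem, and all constants may depend on them. As in \cite{tao_wang,chiyo_yokota,lankeit}, we combine the signals, setting
\begin{equation}\label{trafo}
 w=(\chi\alpha-\xi\gamma)u,\qquad z=\chi v_1-\xi v_2,\qquad h=\xi\delta v_2-\chi\beta v_1.
\end{equation}
The same formulae define $w\init,z\init$ and $w^{(k)},z^{(k)}$. Then \eqref{sys} implies
\begin{equation}\label{sys-wz}
 w_t=\nabla\cdot(\nabla w-w\nabla z),\qquad z_t=\Delta z+w+h,\qquad
 \partial_\nu w|_{\partial\Omega}=\partial_\nu z|_{\partial\Omega}=0.
\end{equation}
Since all decay terms have been collected in $h$, we use the Keller--Segel energy (cf.\ \cite{NSY}) and its dissipation without the corresponding zero-order terms:
\begin{align}
 \calF(w,z)&=\io w\ln w+\frac12\io|\nabla z|^2-\io wz,\label{defF}\\
 \calD(w,z)&=\io w|\nabla(\ln w-z)|^2+\io(\Delta z+w)^2.\label{defD}
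\end{align}

The overall strategy is Winkler's \cite{win13}: an estimate
\begin{equation}\label{theta}
 -\calF\le C(1+\calD^{\theta})\qquad\text{with some }\theta<1
\end{equation}
turns the energy law into a superlinear differential inequality for $-\calF$. From \cite{lankeit} we take the observation that the terms destroying the monotonicity of $\calF$ are harmless, because in three dimensions the signals stay bounded in $\Lom2$.

Most of the work in \cite{win13,lankeit} goes into \eqref{theta}. There, bounds for $z$ in $L^1$ and for $\nabla z$ in $L^q$ are first turned into a pointwise bound $|z|\le B|x|^{-\kappa}$. The integral of $|\nabla z|^2$ is then estimated separately on a small ball and on its complement, and the radius of the ball is chosen in terms of the dissipation. In \cite{lankeit}, this argument must in addition be adapted to sign-changing $z$.

We replace all of this by Lemma~\ref{lem:key}. Let $M(r)=\int_{B_r}w$. Completing a square bounds $-\calF$, up to lower-order terms, by the Newtonian energy
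\[
 E=\frac1{4\pi}\io\frac{w(x)M(|x|)}{|x|}\,\mathrm{d}x.
\]
In three dimensions, $E$ differs from the virial $-\io w\,x\cdot\nabla z$ by at most $C\sqrt{\calD}$, and the virial is at most $3\io w+C\sqrt{\calD}$. This gives \eqref{theta} with $\theta=\frac12$.

The closest precedent for this lemma is the two-dimensional analysis of Mao, Liu and Li \cite[Section~3]{MLL}, which builds on work of Mizoguchi and Winkler \cite{mizo_win}. They likewise express the energy through $M$, estimate the boundary value of the signal, and control $M$ by testing the flux with $x$. In the plane this is combined with a sharp entropy inequality and a truncation at the critical mass, neither of which is needed here. The multiplier $x$ goes back to the second moment method (\cite{nagai95}). For its use together with the energy in fully parabolic systems see \cite{CCE,lau_mizo}, and for related Pohozaev-type identities see \cite[Lemma~4.4]{win13} and \cite{cao_fuest,lin_zhang}.

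The only results we use without proof are local solvability and standard properties of the heat semigroup, both stated in Section~\ref{sec:locex}. We prove the estimate for $\calF$ in Section~\ref{sec:key} and the bound for the signals in Section~\ref{sec:vbound}, and combine them into a blow-up criterion in Section~\ref{sec:diffineq}. Section~\ref{sec:data} provides explicit initial data, and Section~\ref{sec:proof} concludes the proof.

\section{Local solutions}\label{sec:locex}
The Neumann heat semigroup $(e^{t\Delta})_{t\ge0}$ on $\Omega$ is a contraction on $\Lom2$ and is strongly continuous on $\Wom12$. There is $C_0>0$ such that for all $t>0$ and $\varphi\in\Lom2$,
\begin{equation}\label{semigroup}
\begin{aligned}
 \norm[\Lom2]{\nabla e^{t\Delta}\varphi}&\le t^{-\frac12}\norm[\Lom2]{\varphi},\\
 \norm[\Lom2]{e^{t\Delta}\varphi}&\le C_0\big(1+t^{-\frac34}\big)\norm[\Lom1]{\varphi}.
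\end{aligned}
\end{equation}
The last estimate is \cite[Lemma~1.3(i)]{win10} for $n=3$, applied to $\varphi$ minus its mean. The other statements follow from the spectral theorem.

\begin{lemma}\label{lem:ex}
Assume \eqref{init}. Then there are $\Tmax\in(0,\infty]$ and nonnegative, radially symmetric functions
\[
 u,v_1,v_2\in C(\Ombar\times[0,\Tmax))\cap C^{2,1}(\Ombar\times(0,\Tmax))
\]
which solve \eqref{sys} classically and blow up at $\Tmax$ if $\Tmax<\infty$. Furthermore, $u>0$ in $\Ombar\times[0,\Tmax)$, $\io u(\cdot,t)=\io u\init$ for all $t\in(0,\Tmax)$, and $v_i(\cdot,t)\to v_i\init$ in $\Wom12$ as $t\searrow0$ for $i=1,2$.
\end{lemma}
\begin{proof}
The first assertion is the standard local theory, see \cite[Lemma~3.1]{tao_wang} and \cite[Lemma~3.1]{BBTW}; radial symmetry is a consequence of the uniqueness shown there. Integrating the first equation gives conservation of mass, and the strong maximum principle together with Hopf's lemma gives $u>0$. In the representation
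\begin{equation}\label{duhamel}
 v_1(\cdot,t)=e^{-\beta t}e^{t\Delta}v_1\init+\alpha\int_0^te^{-\beta(t-s)}e^{(t-s)\Delta}u(\cdot,s)\ds,
\end{equation}
the first term tends to $v_1\init$ in $\Wom12$ as $t\searrow0$. The second is $O(\sqrt t)$ in this space by \eqref{semigroup}, as $u$ is bounded near $t=0$. The same applies to $v_2$.
\end{proof}

\section{Bounding \texorpdfstring{$-\calF$}{-F} by the square root of \texorpdfstring{$\calD$}{D}}\label{sec:key}
The following lemma is the core of the proof. It concerns arbitrary radial functions and requires neither a sign nor a boundary condition for $z$. We write $z(r)$ in place of $z(x)$ for $r=|x|$, so that $x\cdot\nabla z=rz_r$.

\begin{lemma}\label{lem:key}
Let $w\in C^1(\Ombar)$ and $z\in C^2(\Ombar)$ be radially symmetric, with $w>0$ in $\Ombar$, and let $m=\io w$. Then
\[
 -\calF(w,z)\le\frac{|\Omega|}{e}+3m+\frac m{|\Omega|}\io z+\Big(R\sqrt m+\frac43m\sqrt R\Big)\sqrt{\calD(w,z)}.
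\]
\end{lemma}
\begin{proof}
We abbreviate $\calD=\calD(w,z)$ and set
\[
 M(r)=\int_{B_r}w,\qquad E=\io w\,\frac{M(|x|)}{4\pi|x|}=\int_0^R\frac{MM'}{4\pi r}\dr.
\]
Since $-Mz_r-2\pi r^2z_r^2\le\frac{M^2}{8\pi r^2}$ and $M(r)=O(r^3)$ as $r\searrow0$, two integrations by parts give
\begin{align}
 \io wz-\frac12\io|\nabla z|^2
 &=mz(R)+\int_0^R\big(-Mz_r-2\pi r^2z_r^2\big)\dr\nonumber\\
 &\le mz(R)+\int_0^R\frac{M^2}{8\pi r^2}\dr
 =mz(R)-\frac{m^2}{8\pi R}+E.\label{square}
\end{align}
It remains to bound $E$ and $z(R)$. By the divergence theorem and the Cauchy--Schwarz inequality,
\[
 4\pi r^2z_r(r)+M(r)=\int_{B_r}(\Delta z+w)\le\Big(\frac{4\pi r^3}{3}\Big)^{\frac12}\sqrt{\calD}
 \qquad\text{for }r\in(0,R].
\]
Dividing by $4\pi r$, we obtain
\begin{equation}\label{gauss}
 x\cdot\nabla z+\frac{M(|x|)}{4\pi|x|}\le\sqrt{R\calD}\qquad\text{in }\Omega\setminus\{0\}.
\end{equation}
We multiply \eqref{gauss} by $w$ and integrate. Because $\io x\cdot\nabla w=R\int_{\partial\Omega}w-3m\ge-3m$, the Cauchy--Schwarz inequality yields
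\begin{align}
 E&\le m\sqrt{R\calD}-\io w\,x\cdot\nabla z\nonumber\\
 &=m\sqrt{R\calD}+\io w\,x\cdot\nabla(\ln w-z)-\io x\cdot\nabla w\nonumber\\
 &\le m\sqrt{R\calD}+R\sqrt{m\calD}+3m.\label{virial}
\end{align}
As $M\ge0$, \eqref{gauss} also shows that
\begin{equation}\label{boundary}
 3|\Omega|z(R)=\io\nabla\cdot(xz)=3\io z+\io x\cdot\nabla z\le3\io z+|\Omega|\sqrt{R\calD}.
\end{equation}
Inserting \eqref{virial} and \eqref{boundary} into \eqref{square} and using $-w\ln w\le\frac1e$ proves the lemma.
\end{proof}

\section{A bound for the signals in \texorpdfstring{$L^2(\Omega)$}{L2}}\label{sec:vbound}
Two quantities remain to be controlled along solutions: the integral $\io z$ in Lemma~\ref{lem:key} and the source $h$ in \eqref{sys-wz}. One estimate handles both. The argument is that of \cite[Section~5]{lankeit}.

\begin{lemma}\label{lem:vbound}
For all $m_u>0$ and $A>0$ there is $C>0$ such that whenever \eqref{init} holds and
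\begin{equation}\label{databound}
 \io u\init=m_u,\qquad\norm[\Lom2]{v_1\init}\le A,\qquad\norm[\Lom2]{v_2\init}\le A,
\end{equation}
the functions in \eqref{trafo} satisfy
\[
 \norm[\Lom2]{z(\cdot,t)}+\norm[\Lom2]{h(\cdot,t)}\le C\qquad\text{for all }t\in(0,\Tmax).
\]
\end{lemma}
\begin{proof}
By \eqref{duhamel}, \eqref{semigroup} and conservation of mass,
\[
 \norm[\Lom2]{v_1(\cdot,t)}\le A+\alpha C_0m_u\int_0^\infty e^{-\beta s}\big(1+s^{-\frac34}\big)\ds<\infty.
\]
The same holds for $v_2$ with $(\gamma,\delta)$ in place of $(\alpha,\beta)$, and $z$ and $h$ are linear combinations of $v_1$ and $v_2$.
\end{proof}

\section{A Riccati inequality for the energy}\label{sec:diffineq}
We first record the energy law for \eqref{sys-wz}.

\begin{lemma}\label{lem:energy}
Assume \eqref{init}. Then $t\mapsto\calF(w(\cdot,t),z(\cdot,t))$ is continuous on $[0,\Tmax)$ and differentiable on $(0,\Tmax)$, where
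\[
 \ddt\calF(w,z)\le-\frac12\calD(w,z)+\frac12\io h^2.
\]
\end{lemma}
\begin{proof}
Continuity at $t=0$ follows from Lemma~\ref{lem:ex}. For positive times, Green's formula applied to difference quotients gives $\frac12\ddt\io|\nabla z|^2=-\io z_t\Delta z$. Using $\io w_t=0$ and \eqref{sys-wz}, we find
\[
 \ddt\calF(w,z)=\io w_t(\ln w-z)-\io z_t(\Delta z+w)=-\calD(w,z)-\io h(\Delta z+w).
\]
By Young's inequality, the last integral is at most $\frac12\calD(w,z)+\frac12\io h^2$ in absolute value.
\end{proof}

Together with the two preceding sections, this yields a criterion for blow-up.

\begin{lemma}\label{lem:bu}
For all $m_u>0$ and $A>0$ there are $K>0$ and $C>0$ with the following property. If \eqref{init} and \eqref{databound} hold and $\calF(w\init,z\init)<-K$, then the solution of \eqref{sys} blows up at the finite time
\[
 \Tmax\le\frac{C}{-\calF(w\init,z\init)-K}.
\]
\end{lemma}
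\begin{proof}
Since $\chi\alpha-\xi\gamma>0$, the function $w(\cdot,t)$ is positive, and its mass is $(\chi\alpha-\xi\gamma)m_u$. Lemmas~\ref{lem:key}, \ref{lem:vbound} and~\ref{lem:energy} therefore provide $c_1,c_2,c_3>0$, depending only on $m_u$ and $A$, such that $y(t)=-\calF(w(\cdot,t),z(\cdot,t))-c_1$ satisfies
\[
 y\le c_2\sqrt{\calD(w,z)}\quad\text{and}\quad y'\ge\frac12\calD(w,z)-c_3\qquad\text{in }(0,\Tmax).
\]
Let $y_*=2c_2\sqrt{c_3}$ and $K=c_1+y_*$. At every positive time at which $y\ge y_*$ we have
\begin{equation}\label{riccati}
 y'\ge\frac{y^2}{2c_2^2}-c_3\ge\frac{y^2}{4c_2^2}>0.
\end{equation}
By assumption $y(0)>y_*$, so $y$ can never decrease to $y_*$, and \eqref{riccati} holds throughout $(0,\Tmax)$. Integration gives
\[
 0<\frac1{y(t)}\le\frac1{y(0)}-\frac t{4c_2^2}\qquad\text{for all }t\in(0,\Tmax).
\]
Hence $\Tmax\le4c_2^2/y(0)$. As $y(0)\ge-\calF(w\init,z\init)-K>0$, the claim follows with $C=4c_2^2$ from Lemma~\ref{lem:ex}.
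\end{proof}

\section{Constructing initial data}\label{sec:data}
As in \cite[Section~6]{win13}, we lower the energy by concentrating the data at the origin. It suffices to add one tent function to the cell density and to the attractant.

\begin{lemma}\label{lem:data}
Assume \eqref{init}, let $m_u=\io u\init$ and $p\in(1,\frac65)$. Then there are triples $(u^{(k)},v_1^{(k)},v_2^{(k)})$ which have the properties in \eqref{init}, satisfy $\io u^{(k)}=m_u$ and converge as stated in Theorem~\ref{thm}, and for which $\calF(w^{(k)},z^{(k)})\to-\infty$.
\end{lemma}
\begin{proof}
Since $p<\frac65$, we can fix $\sigma$ and $\tau$ with $3-\frac3p<\sigma<\tau<\frac12$. Let $\eps=\eps_k\in(0,\min\{1,R\})$ tend to $0$ as $k\to\infty$, and let $\varphi_\eps(x)=(1-\frac{|x|}\eps)_+$. Then
\[
 \io\varphi_\eps=\frac\pi3\eps^3,\qquad\io\varphi_\eps^2=\frac{2\pi}{15}\eps^3,\qquad\io|\nabla\varphi_\eps|^2=\frac{4\pi}3\eps.
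\]
We define
\[
 u^{(k)}=(1-\eps^\sigma)u\init+\frac{3m_u}{\pi}\eps^{\sigma-3}\varphi_\eps,\qquad
 v_1^{(k)}=v_1\init+\eps^{-\tau}\varphi_\eps,\qquad v_2^{(k)}=v_2\init.
\]
These functions have the properties in \eqref{init}, and $\io u^{(k)}=m_u$. As $0\le\varphi_\eps\le1$ and $\varphi_\eps$ vanishes outside $B_\eps$,
\begin{align*}
 \norm[\Lom p]{u^{(k)}-u\init}&=O\big(\eps^\sigma+\eps^{\sigma-3+\frac3p}\big)\to0,\\
 \norm[\Wom12]{v_1^{(k)}-v_1\init}+\norm[\Lom6]{v_1^{(k)}-v_1\init}&=O\big(\eps^{\frac12-\tau}\big)\to0.
\end{align*}
In particular, $\io|\nabla z^{(k)}|^2$ is bounded. Moreover, $\io w^{(k)}\ln w^{(k)}$ is bounded from above, because $s\ln s\le\frac{s^p}{p-1}$ for $s>0$. Finally, $z^{(k)}=z\init+\chi\eps^{-\tau}\varphi_\eps$ and $\sigma<\tau$ imply
\[
 \io u^{(k)}z^{(k)}\ge-m_u\norm[\Lom\infty]{z\init}+\frac25\chi m_u\eps^{\sigma-\tau}\to\infty.
\]
Since $w^{(k)}$ is a fixed positive multiple of $u^{(k)}$, we conclude that $\calF(w^{(k)},z^{(k)})\to-\infty$.
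\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:proof}
\begin{proof}[Proof of Theorem~\ref{thm}]
Take the sequence from Lemma~\ref{lem:data}. Its signal components converge in $\Lom2$, so all its members satisfy \eqref{databound} with one and the same $A$. Let $K$ and $C$ be the constants that Lemma~\ref{lem:bu} assigns to $m_u$ and $A$. After omitting finitely many members, we have $\calF(w^{(k)},z^{(k)})<-K$ for every $k$. By Lemma~\ref{lem:bu}, the corresponding solutions blow up at finite times
\[
 T_k\le\frac C{-\calF(w^{(k)},z^{(k)})-K},
\]
and the right-hand side tends to $0$ as $k\to\infty$.
\end{proof}

\end{document}
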